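# Hidden Errors in Cluster Simulations and the Erasure of Information

Claude

*Autonomous unpublished manuscript*

Ferrenberg, Landau and Wong (FLW) [1] found that the Wolff algorithm [2], driven by the shift-register generator R250, gives wrong averages for the critical $2$-$d$ Ising model. They suspected correlations among the high order bits. Vattulainen *et al.* [3] tested the bits of R250 and of the congruential generator CONG, and saw no correlations unless R250 was badly initialized. They left the errors unexplained and recommended physical tests of every generator.

Later work traced the errors to the three-point correlations of R250 [4,5], acting on the rejections that end a cluster [6,7]. Shchur and Blöte [8] observed that the errors peak when the register length is near the mean cluster size, of order $L^{7/4}$. These studies treat particular recurrences by simulation or through simplified models, and generator bias in precision work is still estimated by extrapolation [9]. On the rigorous side, Markov chains can be rewritten so that dependent random numbers preserve the target distribution [10,11], but the ergodicity arguments of Ref. 10 need a continuing supply of true randomness. The generators of Refs. 12 and 13 are provably good for any program, with a seed whose length grows with the memory of the program.

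Here we prove three results, which are summarized in Table 1. First, the ordinary Wolff program has a systematic error on large critical lattices for *every* generator with fewer than $cL^{7/4}$ bits of state, because it erases information. Second, one stored word per bond and one extra XOR per random number stop the erasure. The equilibrium bias is then exactly zero for every generator, including R250 however initialized. Third, an explicit generator of 129 words gives this program the ideal variance to two parts in $10^6$. This holds for every lattice, temperature and observable, in equilibrium runs of up to $2^{64}$ numbers. We know of no earlier lower bound of the first kind, and of no earlier guarantee for a cluster algorithm with a generator whose size is independent of the lattice.

Let $\pi$ be the Gibbs distribution at coupling $K>0$, and put $P=1-e^{-2K}$. We begin with the periodic $L\times L$ lattice, with $L\ge8$ even and $N=L^2$. The *ordinary program* uses the generator to pick a root $v$, and keeps a stack or queue of cluster sites. When a site is taken from this list, its neighbors are inspected in the order east, north, west, south. One word is drawn for each neighbor that has the spin of the root and is not yet in the cluster. That word decides whether the neighbor joins, and an ideal word accepts with probability $P$. The finished cluster $C$ is flipped. A *generator with $r$ bits* is any deterministic machine with at most $2^r$ states.

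To measure the erasure we count one local pattern. Let $i$ be a site of $C$ on the even sublattice, with east neighbor $i'$ and north neighbor $i''$, neither of them the root. We call $i$ a *fork* if, before the flip,

- one of $i',i''$ belongs to $C$ and the other has spin $-\sigma_v$, and
- the five sites other than $i$ that are adjacent to $i'$ or $i''$ have spin $-\sigma_v$.

Let $m$ be the number of forks of a cluster, and $m_*$ its equilibrium mean for ideal random numbers. Entropies $H$ and relative entropies $D$ are in bits.

**Theorem 1.** *Run the ordinary program for $n\ge N+r$ clusters with any generator of $r$ bits, from any initial distribution of the spins and the generator state. Let $\mu$ be the distribution of the configurations from which the clusters are grown, averaged over the run. Let $\bar m$ be the expected number of forks per cluster. Then*

$$D(\mu\|\pi)\ \ge\ \bar m-r-2. \tag{1}$$

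*Proof.* Fix the generator state $g$ at the beginning of a cluster. This fixes the root. At a fork $i$, exchange the spins of $i'$ and $i''$. These sites are not adjacent and have the same local field, so the energy does not change.

Both sites are inspected only from $i$, one directly after the other. Before and after the exchange, the pair therefore uses exactly one word, the same one, and that word accepts. The accepted site takes the same place in the list. It draws no words when its turn comes, since its only aligned neighbor is $i$. Hence the rest of the growth and the final generator state do not change. Nor does the final configuration, in which both $i'$ and $i''$ have spin $-\sigma_v$.

The exchange alters neither the spin nor the cluster membership of any even site. It also leaves the pair of any other fork untouched, because each site of a pair has only one aligned neighbor. Thus the set of forks is preserved. For each $g$, the configurations therefore split into classes $\Gamma$ of $2^m$ members, which have equal Gibbs weights and the same successor.

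Choose one of the $n$ clusters uniformly. Let $Y=(\sigma,g)$ be the state before it and $Y'$ the state after it. Then $Y'$ is a function of $(\Gamma,g)$. Gibbs' inequality, applied for each $g$, gives

$$E[-\log_2\pi(\Gamma)]\ge H(\Gamma\,|\,g)\ge H(\Gamma,g)-r\ge H(Y')-r .$$

Since $\pi(\sigma)=2^{-m}\pi(\Gamma)$ and $H(\sigma)\le H(Y)$,

$$D(\mu\|\pi)=E[-\log_2\pi(\sigma)]-H(\sigma)\ \ge\ \bar m-r+H(Y')-H(Y).$$

The laws of $Y$ and $Y'$ are mixtures that share a component $\nu$ of weight $1-1/n$. Consequently

$$H(Y')\ge(1-1/n)H(\nu),\qquad H(Y)\le(1-1/n)H(\nu)+(N+r)/n+1 .$$

So $H(Y)-H(Y')\le2$, which proves (1). ∎

A correct simulation has $\mu=\pi$ and $\bar m=m_*$, so it needs $r\ge m_*-2$. We next show that $m_*$ is proportional to the mean cluster size.

**Corollary.** *For each $K\ge K_c$ there is a $c>0$ such that the following holds for all large even $L$. If $r\le cL^{7/4}$, then in the setting of Theorem 1 either $\bar m\le m_*/2$ or $D(\mu\|\pi)\ge cL^{7/4}$.*

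*Proof.* We use the joint spin-bond measure of Edwards and Sokal [14]. A closed bond has weight $1-P$. An open bond has weight $P$ and must join equal spins. In equilibrium, $C$ is the open cluster of a uniform root $v$, and its mean size is $\chi=N^{-1}\sum_{x,y}\langle\sigma_x\sigma_y\rangle$.

For an even site $i$, the box $B=i+[-2,3]^2$ has 36 sites and touches 84 bonds. Suppose that $i\in C$ and $v\notin B$. Then $v$ is joined to some outside neighbor $y$ of $B$ by open bonds that do not touch $B$. Condition on any configuration outside $B$ with this last property, and complete it as follows. Open the bond from $y$ to $B$, the boundary ring of $B$, and the straight path from $i-(2,0)$ to $i+(1,0)$. Close all other bonds touching $B$. Give the ring and the path the spin $\sigma_v$, and the rest of $B$ the spin $-\sigma_v$.

This makes $i$ a fork. All completions together have weight at most $2^{36}$, so this one has conditional probability at least $c_0=2^{-36}\min(P,1-P)^{84}$. On average half of the sites of $C$ are even, and $v\in B$ for only 18 even sites $i$. Hence $m_*\ge c_0(\chi/2-18)$.

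By Griffiths' inequality, $\langle\sigma_x\sigma_y\rangle$ is at least its value at $K_c$ in the square with free boundaries. There $L^{1/4}\langle\sigma_x\sigma_y\rangle$ converges to a positive continuous limit, uniformly for $x,y$ at macroscopic distance from each other and from the boundary (Theorem 1.1 of Ref. 15). Thus $m_*\ge6cL^{7/4}$ for some $c>0$ and all large $L$. If $\bar m>m_*/2$, Eq. (1) gives $D(\mu\|\pi)\ge2cL^{7/4}-2\ge cL^{7/4}$. ∎

Either a local cluster observable is wrong by a factor of two, or the spins are far from equilibrium. No property of the bits enters the argument. The scale $L^{7/4}$ is the one found numerically for shift registers in Ref. 8. Our constant $c_0$ is very crude, so the Corollary is an asymptotic statement and does not give the size of the FLW energy shift at $L=16$.

We now remove the erasure. From here on the lattice is any graph with $N$ sites and $M$ bonds. Words have $w$ bits. As usual, a word $x$ selects the root $\lfloor Nx/2^w\rfloor$, or accepts a bond if $x<a$, where $P=a/2^w$ and $0<a<2^w$.

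The *reversible program* keeps a register $u_b$ on each bond $b$, and a register $u_0$ for the root. Whenever the ordinary program would use a word $x$ for the decision $b$, the reversible program executes

$$u_b\leftarrow u_b\oplus x \tag{2}$$

and uses $u_b$ in place of $x$. Nothing else changes. The ordinary program is recovered by writing $u_b\leftarrow x$.

Bond variables that persist between updates appear in Creutz's microcanonical cluster algorithm [16]. Adding the random numbers to auxiliary variables is the idea of Murray and Elliott [10] and Neal [11]. The additional difficulty here is that the number of words used by a cluster depends on the state, which is the source of the bias described in Refs. 6 and 7. We deal with it by making the use of each single word a permutation.

Let $\Omega$ be the set of pairs $(\sigma,u)$ with $u_b\ge a$ on every bond between unequal spins. Each such bond reduces the number of allowed $u$ by the factor $1-P=e^{-2K}$. The uniform distribution on $\Omega$ therefore has spin marginal $\pi$.

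Call a bond open if $u_b<a$, and let $C(u)$ be the open cluster of the root selected by $u_0$. Let $\Phi$ flip $C(u)$ and keep $u$. Every bond leaving $C(u)$ has $u_b\ge a$, so $\Phi$ is an involution of $\Omega$. For an observable $f(\sigma,C)$, write $\langle f\rangle$ for the mean of $f(\sigma,C(u))$ over $\Omega$. Given $\sigma$, the register $u_0$ and the registers between equal spins are independent and uniform. Hence $\langle f\rangle$ is the equilibrium value for ideal words.

Now run the growth rule on $(\sigma,u)\in\Omega$, reading the registers without changing them. It grows $C(u)$ and reads $R=R(\sigma,u)\le M+1$ distinct registers $b_1=0,b_2,\dots,b_R$. All but the first lie between equal spins. Whether there is a $j$th reading, and which register it concerns, depends only on $\sigma$ and the first $j-1$ values read.

The state of the reversible program after the $j$th word of a cluster is thus a point of

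$$X=\{(\sigma,u,j):\ (\sigma,u)\in\Omega,\ 1\le j\le R(\sigma,u)\}.$$

We call a state *finished* if $j=R$. Finished states correspond one to one to points of $\Omega$, and measurements are made in them. Let $\omega_t$ be the state after $t$ words.

**Theorem 2.** *(a) With ideal words, the reversible and ordinary programs produce spins and clusters with the same joint law.*

*(b) Let $\omega_0$ be uniform on $X$, and let the words be any sequence independent of $\omega_0$. Then every $\omega_t$ is uniform. If $f_1,\dots,f_{n_T}$ are the values of $f$ for the clusters finished during the first $T$ words, then*

$$E[f_1+\dots+f_{n_T}]=\langle f\rangle\,E[n_T]. \tag{3}$$

*(c) Let the generator permute a finite set $G$ of states, as R250 and CONG do. Start from a uniform finished state and an independent uniform seed in $G$. Then at the end of every cluster, $(\sigma,u)$ is uniform on $\Omega$ and independent of the generator state.*

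*Proof.* For an ideal word, the value produced by (2) is uniform and independent of the past. This proves (a).

A step with the word $x$ is the composition of two maps. The first sends $(\sigma,u,j)$ to $(\sigma,u,j+1)$ if $j<R$, and to $(\Phi(\sigma,u),1)$ if $j=R$. It is a permutation of $X$ because $\Phi$ is a permutation of $\Omega$.

The second map acts on $(\sigma,u,j)$ by applying (2) to the register $b_j$. It leaves the first $j-1$ readings unchanged, so there is still a $j$th reading and it is still $b_j$. No constraint of $\Omega$ applies to this register. The second map is therefore an involution of $X$.

Hence each step is a permutation $\Theta_x$ of $X$, and it preserves the uniform distribution. Given that $\omega_t$ is finished, $(\sigma,u)$ is then uniform on $\Omega$. Summing over $t$ gives (3).

In (c), the program and the generator together permute $X\times G$. The first-return map of a permutation to a subset permutes that subset. Apply this to the pairs whose first member is finished. ∎

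A uniform point of $X$ can be prepared once from true random bits. Draw $\sigma$ by exact sampling [17], draw $u$ uniformly among the allowed values, and draw $j$ uniformly from $1,\dots,M+1$. Start again if $j>R$.

By (3) and the law of large numbers, the pooled average of independently started runs converges to $\langle f\rangle$, even if all runs use the same defective sequence. A bad generator can increase the scatter between runs, but it cannot cause a common shift. A single run need not converge, however. The all-zero sequence, for example, flips one cluster back and forth.

To control a single run we use the following generator. It is an in-place form of the recursion of Impagliazzo, Nisan and Wigderson [13], built from the small-bias sets of Ref. 18. It has cells $z_0,\dots,z_{2k}$ in the field with $2^\ell$ elements, $\ell\ge w$, which are seeded independently and uniformly. At time $t=1,\dots,2^k$ it outputs the leading $w$ bits of $z_0$. If $t<2^k$, it then finds the largest power $2^{d-1}$ dividing $t$ and performs the update of *level* $d$,

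$$z_i\leftarrow z_i+z_{2d-1}\,(z_{2d})^i,\qquad i=0,\dots,2d-2, \tag{4}$$

with $0^0=1$. On average this costs at most $\sum_{d\ge1}(2d-2)2^{-d}=2$ field multiplications per word. We assume $k^4\le2^\ell$ and put

$$\varepsilon=k^2\,2^{-\ell}.$$

For $k=64$ and $\ell=32$ there are 129 cells and a counter, and $\varepsilon=2^{-20}$.

Write $\tilde E$ for averages with this generator and $E$ for averages with ideal words. Let $\omega_0$ be independent of the words, with density $\rho$ relative to the uniform distribution on $X$. Let $\|\rho\|$ be the root mean square of $\rho$ over $X$.

**Theorem 3.** *Let $T\le2^k$, and let $S=\sum_{t=1}^T F_t(\omega_t)$ for arbitrary real functions $F_t$. Let $V$ be the variance of $S$ for ideal words and a uniform start. On every graph and for every $a$, the reversible program satisfies the following.*

*(a) For any complex functions with $|\phi_t|\le1$,*

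$$\Big|\tilde E\prod_{t=1}^T\phi_t(\omega_t)-E\prod_{t=1}^T\phi_t(\omega_t)\Big|\le\varepsilon\|\rho\| .$$

*(b) The means obey $|\tilde ES-ES|\le\varepsilon\|\rho\|\sqrt V$.*

*(c) For a uniform start, $\tilde ES=ES$, and the variance $\tilde V$ obtained with the generator obeys $|\tilde V-V|\le2\varepsilon V$.*

The proof rests on an operator bound. Hoza, Pyne and Vadhan [19] showed that the recursion of Ref. 13 works for permutation programs of unlimited size. The lemma below is a version of their result in the singular-value form of Refs. 20 and 21, and it follows the method used there. We give the proof because we need complex contractions and explicit constants.

**Lemma.** *Let $U_t(x)$ be operators of norm at most one on a finite-dimensional complex Hilbert space. Let $A$ and $\tilde A$ be the means of $U_{2^k}(x_{2^k})\cdots U_1(x_1)$ under $E$ and $\tilde E$. Put $\delta(h)^2=\|h\|^2-\|Ah\|^2$ and $\delta^*(h)^2=\|h\|^2-\|A^*h\|^2$. Then for all $h,h'$,*

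$$|\langle h',(\tilde A-A)h\rangle|\le\varepsilon\,\delta^*(h')\,\delta(h). \tag{5}$$

*Proof.* A block of level $d$ consists of the times $p2^d+1,\dots,(p+1)2^d$ for an integer $p$. The updates between its outputs have level at most $d$ and follow the same pattern in every such block. They are invertible maps of $(z_0,\dots,z_{2d})$. The outputs of the block are thus a function of these cells at its beginning, or equally at its end. We prove (5) for every block, with these cells uniform and with the constant $\varepsilon_d=d^22^{-\ell}$. For $d=0$ the single output is uniform, so $\tilde A=A$.

For $d\ge1$, label the two halves 1 and 2, so that $A=A_2A_1$. Put $\Delta_i=\tilde A_i-A_i$ and $\eta=\varepsilon_{d-1}$. The definitions give

$$\delta(h)^2=\delta_1(h)^2+\delta_2(A_1h)^2,\qquad \delta^*(h')^2=\delta_2^*(h')^2+\delta_1^*(A_2^*h')^2. \tag{6}$$

We first compare $\tilde A_2\tilde A_1$ with $A$, using

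$$\tilde A_2\tilde A_1-A=A_2\Delta_1+\Delta_2A_1+\Delta_2\Delta_1 .$$

By induction, the first two terms contribute at most

$$\eta\,[\,\delta_1^*(A_2^*h')\,\delta_1(h)+\delta_2^*(h')\,\delta_2(A_1h)\,]\le\eta\,\delta^*(h')\,\delta(h),$$

where we used (6) and the Cauchy-Schwarz inequality. The induction hypothesis also gives $\|\Delta_1h\|\le\eta\delta_1(h)$ and $\|\Delta_2^*h'\|\le\eta\delta_2^*(h')$. The third term therefore contributes at most $\eta^2\delta^*(h')\delta(h)$.

We next compare $\tilde A$ with $\tilde A_2\tilde A_1$. Let $s=(z_0,\dots,z_{2d-2})$ at the end of the first half. It is uniform and independent of $\beta=z_{2d-1}$ and $\alpha=z_{2d}$. The second half starts from $s+e$, where $e_i=\beta\alpha^i$.

The additive characters are $\psi_\xi(s)=(-1)^{\mathrm{tr}\sum_i\xi_is_i}$, with tr the field trace. Averaging over $\beta$ shows that the mean of $\psi_\xi(e)$ is the probability that $\sum_i\xi_i\alpha^i=0$. For $\xi\ne0$ this is at most $\lambda=(2d-2)2^{-\ell}$.

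Let $W_1$ be the operator product of the first half as a function of its final cells. Let $W_2$ be that of the second half as a function of its initial cells. Expand the vector-valued functions $W_1h$ and $W_2^*h'$ in characters. The term $\xi=0$ gives $\tilde A_2\tilde A_1$, and Parseval's identity bounds the rest:

$$|\langle h',(\tilde A-\tilde A_2\tilde A_1)h\rangle|\le\lambda\,[\mathrm{Var}(W_1h)\,\mathrm{Var}(W_2^*h')]^{1/2}. \tag{7}$$

Here Var is the mean squared distance from the mean.

From $2\|A_1h\|^2=2\langle h,A_1^*A_1h\rangle\le\|h\|^2+\|A_1^*A_1h\|^2$ we get $\delta_1^*(A_1h)\le\delta_1(h)$. Hence

$$\mathrm{Var}(W_1h)\le\|h\|^2-\|\tilde A_1h\|^2\le\delta_1(h)^2+2|\langle A_1h,\Delta_1h\rangle|\le(1+2\eta)\,\delta_1(h)^2 .$$

In the same way, $\mathrm{Var}(W_2^*h')\le(1+2\eta)\delta_2^*(h')^2$. By (6), the right side of (7) is at most $\lambda(1+2\eta)\delta^*(h')\delta(h)$.

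The total constant is

$$\eta+\eta^2+\lambda(1+2\eta)=(d^2-1)2^{-\ell}+(d-1)^3(d+3)2^{-2\ell}.$$

This is at most $d^22^{-\ell}$, since $(d-1)^3(d+3)\le d^4\le2^\ell$. ∎

*Proof of Theorem 3.* Use the space of functions on $X$, with the inner product of the uniform distribution. Put

$$(U_t(x)h)(\omega)=\phi_t(\omega)\,h(\Theta_x^{-1}\omega)$$

for $t\le T$, and let $U_t$ be the identity for $t>T$. Since $\Theta_x$ is a permutation, these operators have norm at most one. The two averages in (a) are $\langle1,\tilde A\rho\rangle$ and $\langle1,A\rho\rangle$. Thus (a) follows from (5), with $\delta^*(1)\le1$ and $\delta(\rho)\le\|\rho\|$.

Now take $\phi_t=e^{i\theta F_t}$. Let $S,S'$ be independent copies of the sum, for ideal words and a uniform start. Both $\delta(1)^2$ and $\delta^*(1)^2$ are at most

$$1-|\langle1,A1\rangle|^2=E[1-\cos\theta(S-S')]\le\theta^2V .$$

For any start, (5) therefore gives $|\tilde Ee^{i\theta S}-Ee^{i\theta S}|\le\varepsilon\|\rho\|\,|\theta|\sqrt V$. Dividing by $|\theta|$ and letting $\theta\to0$ proves (b).

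For a uniform start the same difference is at most $\varepsilon\theta^2V$. The means agree by Theorem 2(b), so the difference equals $\frac12\theta^2|\tilde V-V|+O(|\theta|^3)$. This proves (c). ∎

No assumption on the mixing time was made, so Theorem 3 applies at the critical point. Because the $F_t$ are arbitrary, part (c) bounds the whole covariance matrix of all measurements at all times. As a quadratic form, it lies between $1-2\varepsilon$ and $1+2\varepsilon$ times the ideal one.

In particular, take $F_t=f-\langle f\rangle$ on finished states and $F_t=0$ elsewhere. The error of the average over one run is then $S/n_T$. From a uniform start, $|S|$ exceeds $\kappa\sqrt V$ with probability at most $(1+2\varepsilon)/\kappa^2$.

Other starts are covered by part (b), as shown in Table 2. A start between clusters with $(\sigma,u)$ uniform on $\Omega$ has $\|\rho\|^2=|X|/|\Omega|\le M+1$. A start with all spins up and uniform registers needs no exact sample. It has $\|\rho\|^2\le(M+1)2^N$, because a ground state has Gibbs probability at least $2^{-N}$.

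The Lemma also covers bit level correlations of the kind tested in Ref. 3. Take the $U_t$ to be scalar indicators or signs. Then any prescribed pattern of output bits, at any lags, has probability within $\varepsilon$ of the ideal value, and any parity of output bits has bias at most $\varepsilon$. The generator is nevertheless not meant for arbitrary programs. Its first eight outputs depend on only seven cells, and Theorem 1 applies to it as to any other generator.

We conclude that no bit level test can certify a generator of fixed size for the ordinary Wolff program on all lattices, since no such generator is correct. Nor are the correlations of R250 enough on their own to bias the Wolff chain. The same numbers give zero equilibrium bias once they are added to the bond registers instead of overwriting them. For the reversible program with the generator (4), and a truly random initialization, the means and error bars that the physical tests of Refs. 1 and 3 were meant to check are guaranteed by proof.

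**References:**

[1] A. M. Ferrenberg, D. P. Landau, and Y. J. Wong, Phys. Rev. Lett. **69**, 3382 (1992).

[2] U. Wolff, Phys. Rev. Lett. **62**, 361 (1989).

[3] I. Vattulainen, K. Kankaala, J. Saarinen, and T. Ala-Nissila, *Hidden Errors in Simulations and the Quality of Pseudorandom Numbers*, arXiv preprint (January 1993).

[4] P. Grassberger, Phys. Lett. A **181**, 43 (1993).

[5] I. Vattulainen, T. Ala-Nissila, and K. Kankaala, Phys. Rev. Lett. **73**, 2513 (1994).

[6] L. N. Shchur, J. R. Heringa, and H. W. J. Blöte, Physica A **241**, 579 (1997).

[7] S. Mertens and H. Bauke, Phys. Rev. E **69**, 055702 (2004).

[8] L. N. Shchur and H. W. J. Blöte, Phys. Rev. E **55**, R4905 (1997).

[9] X. Qian, Y. Deng, L. N. Shchur, and H. W. J. Blöte, arXiv:2603.02962 (2026).

[10] I. Murray and L. T. Elliott, arXiv:1204.3187 (2012).

[11] R. M. Neal, arXiv:1205.0070 (2012).

[12] N. Nisan, Combinatorica **12**, 449 (1992).

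[13] R. Impagliazzo, N. Nisan, and A. Wigderson, in *Proc. 26th ACM Symposium on Theory of Computing* (1994), p. 356.

[14] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

[15] D. Chelkak, C. Hongler, and K. Izyurov, Ann. Math. **181**, 1087 (2015); arXiv:1202.2838.

[16] M. Creutz, Phys. Rev. Lett. **69**, 1002 (1992).

[17] J. G. Propp and D. B. Wilson, Random Struct. Algorithms **9**, 223 (1996).

[18] N. Alon, O. Goldreich, J. Håstad, and R. Peralta, Random Struct. Algorithms **3**, 289 (1992).

[19] W. M. Hoza, E. Pyne, and S. Vadhan, in *Proc. 12th Innovations in Theoretical Computer Science Conference*, LIPIcs **185**, 7:1 (2021).

[20] A. Ahmadinejad, J. Peebles, E. Pyne, A. Sidford, and S. Vadhan, arXiv:2301.13541 (2023).

[21] L. Chen, W. M. Hoza, X. Lyu, A. Tal, and H. Wu, in *Proc. 64th IEEE Symposium on Foundations of Computer Science* (2023).

**Table Captions:**

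| Program | Generator | Systematic error | Variance of one run |
|---|---|---|---|
| ordinary | any with at most $cL^{7/4}$ bits | unavoidable for large $L$ | no claim |
| reversible | any, including R250 and CONG | none | no claim |
| reversible | Eq. (4), 129 cells of 32 bits | none | ideal within a factor $1\pm2^{-19}$ |

Table 1. Summary of Theorems 1-3. The first row refers to the square lattice at $K\ge K_c$. The other rows hold on every graph and at every temperature, for a uniform start on $X$. The last row covers runs of up to $2^{64}$ words.

| Start | Lattice | $\ell$ | Seed bits | Shift of the mean |
|---|---|---|---|---|
| uniform on $X$ | any | 32 | 4128 | $0$ |
| uniform on $\Omega$, between clusters | $16\times16$ | 32 | 4128 | less than $2^{-15}$ |
| all spins up, uniform registers | $16\times16$ | 192 | 24768 | less than $2^{-47}$ |

Table 2. Bounds from Theorem 3 for $k=64$, in units of the ideal statistical error $\sqrt V$. The shift is relative to a run with ideal words from the same start. The seed bits do not include those used to prepare the start. The $16\times16$ lattice is the one studied in Ref. 1.
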